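\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nd}{\mathbb{N}^d}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sol}{sol}

\begin{document}
\title[Counting Frobenius GNSs]{The growth rate of the number of Frobenius Generalized Numerical Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
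Let $N(F)$ count the cofinite submonoids of $\Nd$ whose set of gaps has $F$ as its greatest element, and let $\|F\|$ count the lattice points of the box $[0,F]$. For every $d$ we find an explicit constant $c_d$ such that $\log N(F)$ equals $\|F\|\log c_d$ up to an error of the order of the surface area of the box. This disproves a conjecture of Singhal and Lin in every dimension $d\geq 2$. For $F=(n,n)$ we obtain an asymptotic formula for $N(F)$ itself, which shows that the order of the error term cannot be improved in general.
\end{abstract}

\maketitle

\section{Introduction}

Following Failla, Peterson and Utano \cite{FPU}, a cofinite submonoid $S$ of $\Nd$ is called a \emph{generalized numerical semigroup} (GNS), and its \emph{gaps} are the elements of $\Nd\setminus S$. We write $x^{(i)}$ for the coordinates of a point $x$ and $\Sigma(x)$ for their sum, and we compare points coordinatewise. If a gap $F$ satisfies $x\le F$ for all gaps $x$, then $S$ is a \emph{Frobenius GNS} with \emph{Frobenius gap} $F$, see \cite{CFPU}. Let $N(F)$ be the number of such $S$.

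Throughout, $F\neq0$. We put
$$B=\{x\in\Nd\mid x\leq F\},\qquad n_i=F^{(i)}+1,\qquad \|F\|=|B|=n_1\cdots n_d.$$
We order the coordinates so that $n_1\geq n_2\geq\cdots$, and set $n_2=1$ if $d=1$.

For $d=1$, Backelin \cite{Backelin} showed that $N(F)$ has the order of magnitude of $\sqrt2^{F}$. Singhal and Lin \cite{SL} took up the problem in higher dimensions. They prove that
$$(\sqrt3-\epsilon)^{\|F-\one\|}\leq N(F)\leq\sqrt3^{\|F\|}$$
once $d$ is large in terms of $\epsilon$, where $\one=(1,\dots,1)$. For fixed $d$ they obtain
$$a_d^{\|F-\one\|}\leq N(F)\leq O\big(\|F\|\,b_d^{\|F\|}\big)$$
with certain constants $a_d,b_d$, and they conjecture that $a_d^{\|F\|}$ is the true magnitude. We know of no later improvement of these bounds. The related problem of counting by genus is studied by Li \cite{Li}.

We determine the true constant. Let $\alpha=\log\frac32$ and $\beta=\log 2$, and let $V_d(t)$ be the volume of $\{x\in[0,1]^d\mid \Sigma(x)\leq t\}$. Define
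$$\kappa_d=\min_{0\leq t\leq d/2}\big(\alpha V_d(t)+\beta V_d(d-2t)\big),\qquad c_d=\sqrt3\,e^{-\kappa_d},$$
and
$$R(F)=\|F\|\min\Big\{\frac1{n_2},\frac{\log n_1}{n_1}\Big\}.$$

\begin{customthm}{\ref{main}}
There is an absolute constant $C$ such that for every $d$ and every nonzero $F\in\Nd$,
$$c_d^{\|F\|}\exp\Big(-C\sum_{i=1}^d\frac{\|F\|}{n_i}\Big)\leq N(F)\leq c_d^{\|F\|}\exp\big(CR(F)\big).$$
In particular, for fixed $d$ we have $N(F)^{1/\|F\|}\to c_d$ as $\min_iF^{(i)}\to\infty$.
\end{customthm}

For example $c_1=\sqrt2$ and $\kappa_2=2\alpha\beta/\log24$. Proposition \ref{strict} shows that $c_d>a_d$ for all $d\geq2$, so the conjecture fails in all these dimensions. Table \ref{tab} compares the constants.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$&1&2&3&4&5\\ \hline
$a_d$&1.414&1.316&1.414&1.461&1.414\\
$c_d$&1.414&1.451&1.506&1.552&1.588\\
$b_d$&1.414&1.663&1.697&1.717&1.728\\ \hline
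\end{tabular}
\medskip
\caption{The growth constant $c_d$ and the bounds of \cite{SL}}
\label{tab}
\end{table}

Theorem \ref{main} comes from a formula that also covers boxes with some short sides.

\begin{definition}
Let $A,D\subseteq B$. A \emph{solution} of the pair $(A,D)$ is a triple $(x,y,z)\in A\times A\times D$ with $x+y+z=F$. The pair is \emph{free} if it has no solution. Its \emph{cost} is
$$\cost(A,D)=\alpha|B\setminus A|+\beta|B\setminus D|,$$
and $K=K(F)$ is the least cost of a free pair.
\end{definition}

\begin{customthm}{\ref{allF}}
For every $d$ and every nonzero $F\in\Nd$,
$$\log N(F)=\tfrac12\|F\|\log3-K(F)+O(R(F)).$$
\end{customthm}

For fixed $d$ the error is $o(\|F\|)$ however $F$ tends to infinity. For large $d$, Corollary \ref{larged} replaces the exponent $\|F-\one\|$ in the theorem of Singhal and Lin by $\|F\|$ whenever the former is nonzero. For squares we go further.

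\begin{customthm}{\ref{plane}}
As $n\to\infty$,
$$N(n,n)\sim 3^{\lfloor (n+1)^2/2\rfloor}\sum_{2n/3<m\leq n}\Big(\frac23\Big)^{\binom{m+1}2}\Big(\frac12\Big)^{\binom{2n+2-2m}2}\asymp c_2^{(n+1)^2}e^{-\kappa_2n/2}.$$
\end{customthm}

The closest methods come from the study of sum-free subsets of grids. Lepsveridze and Sun \cite{LS} bound the size of such sets by a linear program on one-dimensional fibres, and Section \ref{sec free} adapts this idea. Keevash and Lim \cite{KL} solve that program in all dimensions by coupling slices of the cube, starting from the planar case. We also start from a planar coupling, but pass to higher dimensions by symmetrization, in the manner of Ehrhard \cite{Ehrhard}. Our upper bound uses the algorithm of Kleitman and Winston \cite{KW}. The proof of Theorem \ref{plane} combines containers \cite{BMS,ST} with stability, a familiar scheme for counting sum-free sets; see Ghosal \cite{Ghosal} for the square grid.

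Implied constants are absolute unless a subscript indicates otherwise. We write $y^{\pm}=\max(\pm y,0)$. An \emph{up-set} of a box is a subset that contains every point of the box lying above one of its elements.

\section{Free pairs}\label{sec free}

In this section we study free pairs one line at a time. Fix a direction $i$. The lines in this direction cut $B$ into $\|F\|/n_i$ \emph{fibres}, which we index by the remaining coordinates. The \emph{height} of a point is its $i$th coordinate. Three fibres $p,q,r$ are \emph{complementary} if $p+q+r$ is the fibre of $F$.

For $A\subseteq B$, let $f_A(p)$ be the number of points of the fibre $p$ that are not in $A$. Let $m_A(p)$ be the least height of a point of $A$ in this fibre, or $n_i$ if there is none. A \emph{hole} of $A$ is a point outside $A$ that lies above a point of $A$ in its fibre. The fibre $p$ contains $h_A(p)=f_A(p)-m_A(p)$ holes. Let $H(A,D)=\sum_p(h_A(p)+h_D(p))$.

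\begin{lemma}\label{line}
Let $P,P'\subseteq B$ and let $0\leq m\leq n_i$ be an integer. At least $n_i-m-f_P(q)-f_{P'}(r)$ pairs $(y,z)\in P\times P'$, with $y$ in the fibre $q$ and $z$ in the fibre $r$, have heights adding up to $n_i-1-m$.
\end{lemma}
\begin{proof}
There are $n_i-m$ such pairs in $B\times B$. Each point missing from $P$, and each point missing from $P'$, spoils at most one of them.
\end{proof}

Let $\sol(p,q,r)$ be the number of solutions of $(A,D)$ lying in the complementary fibres $p,q,r$. Taking for $m$ each of $m_A(p)$, $m_A(q)$ and $m_D(r)$ gives
\begin{multline}\label{fibre}
f_A(p)+f_A(q)+f_D(r)-n_i+\sol(p,q,r)\\ \geq\max\{h_A(p),h_A(q),h_D(r)\}.
\end{multline}

Call a pair $(f,g)$ of nonnegative real functions on the fibres \emph{feasible} if $f(p)+f(q)+g(r)\geq n_i$ for all complementary $p,q,r$.

\begin{lemma}\label{feasible}
If $(f,g)$ is feasible, then the points of height at least $f$ and the points of height at least $g$ form a free pair. Hence
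$$\alpha\sum_pf(p)+\beta\sum_pg(p)\geq K-2\|F\|/n_i.$$
\end{lemma}
\begin{proof}
The heights in a solution add up to $n_i-1$, so the pair is free. Rounding $f$ and $g$ up costs at most $\alpha+\beta<2$ per fibre.
\end{proof}

The \emph{compression} of $A$ in direction $i$ is the set of points of height at least $f_A$. It has the same size as $A$, and it differs from $A$ in at most $2\sum_ph_A(p)$ points.

\begin{lemma}\label{compress}
The compression of a free pair $(A,D)$ in direction $i$ is free. It differs from $(A,D)$ in $O(\cost(A,D)-K+\|F\|/n_i)$ points. Moreover $K$ is attained by a pair of up-sets.
\end{lemma}
\begin{proof}
By \eqref{fibre}, both $(f_A,f_D)$ and $(f_A-h_A/3,\,f_D-h_D/3)$ are feasible. Lemma \ref{feasible} shows that the compression is free and that
$$\tfrac\alpha3H(A,D)\leq\cost(A,D)-K+2\|F\|/n_i.$$
A compression that changes a set increases the sum of $\Sigma$ over it. So repeated compression of an optimal pair ends at a pair of up-sets.
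\end{proof}

\section{An inequality for the unit cube}

In this section we estimate $K(F)$ by solving its continuous analogue. Complements of subsets of $[0,1]^d$ are taken in $[0,1]^d$.

\begin{theorem}\label{cube}
Let $A_1,A_2,A_3$ be up-sets of $[0,1]^d$ with $\one\notin A_1+A_2+A_3$. If $\vol(A_j^c)=V_d(t_j)$ with $t_j\in[0,d]$, then $t_1+t_2+t_3\geq d$.
\end{theorem}
\begin{proof}
Inside the open cube, the boundary of an up-set meets each line parallel to $\one$ at most once. So the boundary is null, and up-sets are measurable.

For $d=1$, either some $A_j$ is empty and $t_j=1$, or $t_j=\inf A_j$ for all $j$. The claim is clear in both cases.

Let $d=2$. Let $f_j(s)$ be the length of the section of $A_j^c$ with second coordinate $s$. By the case $d=1$,
\begin{equation}\label{sections}
f_1(s_1)+f_2(s_2)+f_3(s_3)\geq1\quad\text{whenever } s_1+s_2+s_3=1.
\end{equation}
Suppose that $\sum t_j<2$. Choose $u_j>t_j$ with $\sum u_j=2$, so that $\int_0^1f_j<V_2(u_j)$.

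First assume that all $u_j\leq1$. Then $V_2(u_j)=u_j^2/2$, and there are vectors $w_j\in\mathbb R^3$ of lengths $u_j$ with sum zero. We use a classical coupling (see \cite{WW} for the general theory). Let $\theta$ be uniform on the unit sphere and put $s_j=(u_j+\langle w_j,\theta\rangle)/2$. Then $\sum s_j=1$, and $s_j$ is uniform on $[0,u_j]$ by Archimedes' theorem. Taking expectations in \eqref{sections} gives the contradiction
$$1\leq\sum_j\frac1{u_j}\int_0^1f_j<\sum_j\frac{u_j}2=1.$$
Otherwise we may assume that $u_3>1$. Put $b=u_1+u_2<1$, so that $V_2(u_3)=1-b^2/2$. Integrating \eqref{sections} along $(u_1s/b,\,u_2s/b,\,1-s)$ for $0\leq s\leq1$ gives the contradiction
$$1\leq\frac b{u_1}\int_0^1f_1+\frac b{u_2}\int_0^1f_2+\int_0^1f_3<\frac{bu_1}2+\frac{bu_2}2+1-\frac{b^2}2=1.$$

Now let $d\geq3$. Among the triples that satisfy the hypothesis with the given volumes, choose one that maximizes $\Phi=\sum_j\int_{A_j}\Sigma(x)\,dx$. To see that one exists, take a maximizing sequence whose indicator functions converge at all rational points. For each $j$ the lower and upper limits of the sets are up-sets with the same rational points. So the lower limit contains the interior of the upper limit, and the indicators converge almost everywhere. The lower limits still satisfy $\one\notin A_1+A_2+A_3$, and they form a maximizer.

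Fix two coordinates $k\neq l$, and write $w$ for the others. Define $\psi_j(w)\in[0,2]$ so that the section of $A_j^c$ at $w$ has area $V_2(\psi_j(w))$. Let
$$A_j^*=\{x\mid x^{(k)}+x^{(l)}>\psi_j(w)\}.$$
This set has the same volume as $A_j$, and it is an up-set because $\psi_j$ is nonincreasing. By the case $d=2$ we have $\sum\psi_j(w_j)\geq2$ whenever $\sum w_j=\one$. Hence $\one\notin A_1^*+A_2^*+A_3^*$. Since corresponding sections have equal areas, passing to the sets $A_j^*$ increases $\Phi$ by
$$\sum_j\int_{A_j\triangle A_j^*}\big|x^{(k)}+x^{(l)}-\psi_j(w)\big|\,dx.$$
By maximality $A_j=A_j^*$ almost everywhere.

Thus $(\partial_k-\partial_l)1_{A_j}=0$ as a distribution on the open cube, for all $k,l$. The level sets of $\Sigma$ in the cube are convex, so $1_{A_j}$ agrees almost everywhere with a function of $\Sigma$. Being an up-set, $A_j$ agrees almost everywhere with $\{\Sigma>t_j\}$. It therefore contains $(u/d)\one$ for all $t_j<u\leq d$. If $\sum t_j<d$, three such points add up to $\one$, which is impossible.
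\end{proof}

\begin{corollary}\label{kappa}
The least value of $\alpha\vol(A^c)+\beta\vol(D^c)$, over up-sets of $[0,1]^d$ with $\one\notin A+A+D$, is $\kappa_d$.
\end{corollary}
\begin{proof}
Write the two volumes as $V_d(t)$ and $V_d(s)$, so that $2t+s\geq d$. With $t'=\min(t,d/2)$, the value is at least $\alpha V_d(t')+\beta V_d(d-2t')\geq\kappa_d$. Equality holds for $\{\Sigma>t\}$ and $\{\Sigma>d-2t\}$ with the optimal $t$.
\end{proof}

\begin{proposition}\label{K}
We have $\kappa_d\leq K(F)/\|F\|\leq\kappa_d+2\sum_i1/n_i$.
\end{proposition}
\begin{proof}
Associate to $x\in B$ the cell $\prod_i\big(x^{(i)}/n_i,(x^{(i)}+1)/n_i\big]$. If points of the cells of $x,y,z$ add up to $\one$, then $x+y+z\leq F$. A free pair of up-sets contains no such triple. So the unions of its cells satisfy the hypothesis of Corollary \ref{kappa}. With Lemma \ref{compress} this gives the lower bound.

For the upper bound let $L(x)=\sum_ix^{(i)}/n_i$. Since $L(F)<d$, the pair $(\{L\geq t\},\{L\geq d-2t\})$ is free. The cells of the points with $L<t$ have total volume at most $V_d(t+\sum1/n_i)\leq V_d(t)+\sum1/n_i$, and likewise for $d-2t$. Now take the optimal $t$.
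\end{proof}

We next recall the constants of \cite[Section 7]{SL}. Let $d_1=\lceil\frac{d+1}3\rceil$ and $d_2=d+1-2d_1$. One has $a_5=\sqrt2$. For $d\ne5$, the symmetry of binomial coefficients puts the definition of $a_d$ in the form
$$a_d=\sqrt3\exp\Big(-\frac\alpha{2^d}\sum_{i<d_1}\binom di-\frac\beta{2^d}\sum_{i<d_2}\binom di\Big).$$

\begin{proposition}\label{strict}
For every $d\geq2$ we have $c_d>a_d$.
\end{proposition}
\begin{proof}
Taking products with $[0,1]$ in Corollary \ref{kappa} shows that $c_d$ is nondecreasing. This settles $d=3,5$, where $a_d=\sqrt2<c_2$.

For the other $d$ we have $1\leq d_2\leq d_1\leq d/2$. Let $e(x)$ be the number of $i\geq3$ with $x^{(i)}>\frac12$, and put
$$U_j=\{x\in[0,1]^d\mid \tfrac32(x^{(1)}+x^{(2)})+e(x)>j\}.$$
If $x+y+z=\one$ then $e(x)+e(y)+e(z)\leq d-2$. As $2d_1+d_2=d+1$, it follows that $\one\notin U_{d_1}+U_{d_1}+U_{d_2}$.

Compare $U_j^c$ with the set of points having fewer than $j$ coordinates above $\frac12$. Their sections in the first two coordinates have areas $\frac29$ and $\frac14$ when $e=j-1$, areas $\frac79$ and $\frac34$ when $e=j-2$, and equal areas otherwise. So for $1\leq j\leq d/2$,
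$$\frac1{2^d}\sum_{i<j}\binom di-\vol(U_j^c)=\frac{2^{2-d}}{36}\left(\binom{d-2}{j-1}-\binom{d-2}{j-2}\right)>0.$$
Corollary \ref{kappa} completes the proof.
\end{proof}

\section{Lower bounds for $N(F)$}

In this section we turn free pairs into semigroups. A \emph{candidate} is a set $S\subseteq\Nd$ that contains $0$ and $\Nd\setminus B$ and satisfies $F\notin S+S$. For a candidate $S$ let
$$X=(S\cap B)\setminus\{0\},\qquad Z=\{z\in B\setminus\{0\}\mid F-z\notin S\}.$$
Then $X\subseteq Z\subseteq B\setminus\{0,F\}$. For $x,y\in X$, the sum $x+y$ lies outside $S$ exactly when $F-x-y\in Z$. So the Frobenius GNSs with Frobenius gap $F$ are precisely the candidates for which $(X,Z)$ is free. We say that $(A,D)$ \emph{covers} $S$ if $X\subseteq A$ and $Z\subseteq D$.

As in \cite{SL}, we split $B\setminus\{0,F/2,F\}$ into the $\lfloor\|F\|/2\rfloor-1$ sets $\{x,F-x\}$, which we call \emph{orbits}. A candidate amounts to a choice of one of three \emph{states} on each orbit. The traces of $(X,Z)$ in these states are
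$$(\{x\},\{x\}),\qquad(\{F-x\},\{F-x\}),\qquad(\emptyset,\{x,F-x\}).$$
A state is \emph{allowed} by $(A,D)$ if its trace is contained in $(A,D)$. If $F/2$ is a lattice point, it always lies in $Z\setminus X$.

\begin{lemma}\label{states}
Let $A\subseteq D$. An orbit that contributes $c$ to $\cost(A,D)$ has at most $3e^{-c}$ allowed states, with equality if it meets $A$. If it has an allowed state, then each of its points in $A$ lies in $X$ for some allowed state, and each of its points in $D$ lies in $Z$ for some allowed state.
\end{lemma}
\begin{proof}
An allowed state exists only in the following four cases, and in each of them the claims are immediate.
\begin{center}
\begin{tabular}{l|c|c}
points of the orbit&$c$&allowed states\\ \hline
both in $A$&$0$&3\\
one in $A$, one in $D\setminus A$&$\alpha$&2\\
one in $A$, one outside $D$&$\alpha+\beta$&1\\
both in $D\setminus A$&$2\alpha$&1
\end{tabular}
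\end{center}
\end{proof}

\begin{theorem}\label{lower}
We have $N(F)\geq3^{\lfloor\|F\|/2\rfloor-1}e^{-K(F)}$.
\end{theorem}
\begin{proof}
Let $(A,D)$ be a free pair of up-sets of cost $K$. The pair $(A\cap D,A\cup D)$ is free and has cost $K-(\beta-\alpha)|A\setminus D|$. Hence $A\subseteq D$.

Suppose that an orbit $\{x,F-x\}$ misses $A$. Label it so that $2x\not\leq F$. Adding $x$ to $A$ lowers the cost, so it creates a solution $(x,y,z)$. Here $y\neq x$, so $y\in A$. But $y\leq F-x$, so $F-x\in A$, a contradiction.

Suppose that $F/2\in B\setminus D$. Adding it to $D$ creates a solution $(x,y,F/2)$. Then $x\leq F/2$, so $F/2\in A\subseteq D$, again a contradiction.

By Lemma \ref{states}, the pair $(A,D)$ covers at least the stated number of candidates. All of them are semigroups because the pair is free.
\end{proof}

\begin{corollary}\label{larged}
If no coordinate of $F\in\Nd$ is zero, then
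$$N(F)\geq\sqrt3^{\,(1-5e^{-d/18})\|F\|}.$$
\end{corollary}
\begin{proof}
The pair $A=D=\{x\in B\mid\sum_ix^{(i)}/F^{(i)}>d/3\}$ is free. As in \cite{SL} we use Hoeffding's inequality \cite{Hoeffding}: a sum of $d$ independent variables in $[0,1]$ falls at least $t$ below its mean with probability at most $e^{-2t^2/d}$. It gives $K\leq e^{-d/18}\|F\|\log3$. Now apply Theorem \ref{lower}, noting that $1\leq2^{-d}\|F\|\leq e^{-d/18}\|F\|$.
\end{proof}

\section{Upper bounds for $N(F)$}

In this section we show that Theorem \ref{lower} is sharp up to a factor $e^{O(R(F))}$. We regard a pair as the disjoint union $A\sqcup D$, whose elements we call \emph{vertices}, and we write $I(S)=X\sqcup Z$. A \emph{clause} consists of two vertices, possibly equal, at points $x,y\in B\setminus\{0,F\}$ with $x+y\neq F$. Let $\gamma=\frac17\log\frac98$.

\begin{lemma}\label{clauses}
Let $A\subseteq D$, and fix $\nu\geq0$ disjoint clauses in $A\sqcup D$. The number of candidates $S$ covered by $(A,D)$ for which $I(S)$ contains none of these clauses is $O\big(3^{\|F\|/2}e^{-\cost(A,D)-\gamma\nu}\big)$.
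\end{lemma}
\begin{proof}
The points $0,F/2,F$ contribute $O(1)$ to the cost, so the case $\nu=0$ follows from Lemma \ref{states}. We may assume that every orbit has an allowed state.

Discard the at most two clauses that involve $F/2$. An orbit carries at most four vertices, so a clause shares an orbit with at most six others. We can therefore select at least $(\nu-2)/7$ clauses of which no two share an orbit. A clause lies either over a single point or over two different orbits. By Lemma \ref{states} it rules out at least one of the at most nine allowed choices on its orbits. So each selected clause contributes a factor of at most $8/9$.
\end{proof}

From now on fibres are taken in direction $1$, and $M=\|F\|/n_1$ is their number. Note that $1\leq M=O(R(F))$.

\begin{proposition}\label{tail}
There are absolute constants $\theta,C>0$ with the following property. To each Frobenius GNS $S$ with Frobenius gap $F$ one can assign a free pair $(A^*,D^*)$, of cost $K+E(S)$ say, such that:\\
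i) $\sum_p|m_X(p)-f_{A^*}(p)|+\sum_p|m_Z(p)-f_{D^*}(p)|\leq C(E(S)+M)$.\\
ii) For all $t\geq0$, at most $3^{\|F\|/2}e^{-K-\theta t+CR(F)}$ of the $S$ have $E(S)\geq t$.
\end{proposition}
\begin{proof}
Let $k\geq2$ be a large absolute integer, to be chosen at the end.

\emph{The algorithm.} Start with $A$ the set of points of height at least $m_X$, and $D$ the set of points of height at least $m_Z$. To \emph{query} a vertex is to ask whether it lies in $I(S)$, and to delete it if the answer is no. All choices below are made according to a fixed order.

First, in each fibre of $A$ and each fibre of $D$, query the vertices from the bottom up until there have been $k^2$ positive answers or the fibre is exhausted. Call the vertices with positive answers \emph{marked}.

Define a graph $G$ on $A\sqcup D$, with loops allowed. Join $y\in A$ to $z\in D$ if $F-y-z$ is a marked vertex of $A$. Join $x,y\in A$ if $F-x-y$ is a marked vertex of $D$. Every edge is a clause, since $0\notin A\cup D$. No edge lies in $I(S)$, since $(X,Z)$ is free.

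Second, as long as some remaining vertex has at least $k$ remaining neighbours, query it. If the answer is yes, delete its neighbours. Finally replace $A$ by $A\cap D$.

From here on $(A,D)$ is the final pair. It covers $S$, it has $m_A=m_X$ and $m_D=m_Z$, and all its degrees in $G$ are less than $k$. The deleted vertices are its $H=H(A,D)$ holes. So there were at most $H$ negative answers and at most $2k^2M+H/k$ positive answers.

Choose a maximal family of disjoint edges of $G$ in $A\sqcup D$, say of size $\nu$. Remove their vertices to obtain a pair $(A',D')$ that contains no edge. Let $(A^*,D^*)$ be its compression and let $E=\cost(A',D')-K$. All of these objects are determined by the \emph{record} of $S$, which consists of $m_X$, $m_Z$ and the sequence of answers.

\emph{Proof of i).} Let $p,q,r$ be complementary. The lowest vertex of each nonempty fibre of $A$ or $D$ is marked. Since $(A',D')$ contains no edge, Lemma \ref{line} shows that each of
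\begin{gather*}
m_A(p)+f_{A'}(q)+f_{D'}(r),\qquad f_{A'}(p)+m_A(q)+f_{D'}(r),\\
f_{A'}(p)+f_{A'}(q)+m_D(r)
\end{gather*}
is at least $n_1$. In particular $(f_{A'},f_{D'})$ is feasible, so $(A^*,D^*)$ is free and $E\geq0$. Averaging the three sums shows that $\big(\frac13m_A+\frac23f_{A'},\frac13m_D+\frac23f_{D'}\big)$ is feasible too. By Lemma \ref{feasible},
\begin{equation}\label{holes}
H\leq\sum_p(f_{A'}-m_A)(p)+\sum_p(f_{D'}-m_D)(p)\leq\frac3\alpha(E+2M).
\end{equation}
This proves i).

\emph{The semigroups with a given record.} We claim that the pair $(f_A,\,f_D+k^2+2h_D/k)$ is feasible. Let $p,q,r$ be complementary. If $A$ has fewer than $k^2$ marked vertices in the fibre $p$, then $f_A(p)>n_1-k^2$ and the required inequality holds. Otherwise let $b$ be the greatest height of these vertices, so that $b\leq f_A(p)+k^2$. Let $Y$ be the set of points of $A$ in the fibre $q$ with height at most $n_1-1-b-m_D(r)$. Then
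$$|Y|\geq n_1-b-m_D(r)-f_A(q).$$
For $y\in Y$ and a marked $x\in A$ in the fibre $p$, the point $F-x-y$ lies in the fibre $r$ at height at least $m_D(r)$. So it is either a neighbour of $y$ in $D$ or a hole of $D$. Each hole arises from at most $k^2$ pairs $(x,y)$. Hence $(k^2-k)|Y|\leq k^2h_D(r)$, and so $|Y|\leq(1+2/k)h_D(r)$. The claim follows.

Lemma \ref{feasible} and \eqref{holes} now give
$$\cost(A,D)\geq K-O(E/k+k^2M).$$
We also have $\cost(A,D)+2\nu\geq K+E$, because $\alpha,\beta<1$. Combine these two inequalities with weights $1-\gamma/2$ and $\gamma/2$. By Lemma \ref{clauses}, the number of semigroups with the given record is at most
\begin{equation}\label{perrecord}
3^{\|F\|/2}\exp\big(-K-\gamma E/2+O(E/k+k^2M)\big).
\end{equation}

\emph{The number of records.} We show that for $j\geq0$ the number of records with $E\leq j$ is at most
\begin{equation}\label{records}
\exp\big(O(jk^{-1}\log k)+O_k(R(F))\big).
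\end{equation}
The binomial theorem gives $\binom{u+v}v\leq e^{u/k}(k+1)^v$. There are fewer than $\binom{u+v+2}{v+1}$ sequences with at most $u$ negative and at most $v$ positive answers. As $H=O(j+M)$, the number of answer sequences obeys \eqref{records}.

There are at most $(n_1+1)^{2M}$ choices for $(m_X,m_Z)$, which suffices if $R(F)=M\log n_1$. Otherwise $d\geq2$ and $R(F)=\|F\|/n_2$. In this case compress $(A^*,D^*)$ in direction $2$, obtaining $(A'',D'')$. Every section of $A''$ or $D''$ in the first two coordinates is an up-set of an $n_1\times n_2$ grid, and that grid has at most $2^{n_1+n_2}\leq4^{n_1}$ up-sets. So there are at most $16^{R(F)}$ choices for $(A'',D'')$. By i) and Lemma \ref{compress}, the vector $(m_X,m_Z)$ is within $\ell^1$ distance $u=O(j+R(F))$ of $(f_{A''},f_{D''})$. This leaves at most $2^{2M}\binom{u+2M}{2M}$ choices for it, and \eqref{records} follows.

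Now fix $k$ so large that the terms $O(E/k)$ in \eqref{perrecord} and $O(jk^{-1}\log k)$ in \eqref{records} are at most $\gamma E/8$ and $\gamma j/8$. Then at most $3^{\|F\|/2}e^{-K-\gamma j/4+O(R(F))}$ semigroups have $j\leq E<j+1$. Summing over the integers $j\geq\lfloor t\rfloor$ proves ii).
\end{proof}

Theorem \ref{lower} and the case $t=0$ of Proposition \ref{tail} give the following.

\begin{theorem}\label{allF}
For every $d$ and every nonzero $F\in\Nd$,
$$\log N(F)=\tfrac12\|F\|\log3-K(F)+O(R(F)).$$
\end{theorem}

Inserting Proposition \ref{K} into the same two bounds gives our main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $d$ and every nonzero $F\in\Nd$,
$$c_d^{\|F\|}\exp\Big(-C\sum_{i=1}^d\frac{\|F\|}{n_i}\Big)\leq N(F)\leq c_d^{\|F\|}\exp\big(CR(F)\big).$$
In particular, for fixed $d$ we have $N(F)^{1/\|F\|}\to c_d$ as $\min_iF^{(i)}\to\infty$.
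\end{theorem}

\section{An asymptotic formula in dimension two}

In this section $F=(n,n)$ with $n$ large, and the fibres are indexed by $0,\dots,n$. For an integer $m$ with $2n/3<m\leq n$, consider the free pair
$$A_m=\{x\in B\mid\Sigma(x)\geq m\},\qquad D_m=\{x\in B\mid\Sigma(x)\geq2n+1-2m\}.$$
We will show that these pairs cover almost all semigroups. With $\tau=4\beta/(\alpha+4\beta)=0.8724\dots$, the cost of $(A_m,D_m)$ is
\begin{equation}\label{Km}
\begin{split}
K_m&=\alpha\binom{m+1}2+\beta\binom{2n+2-2m}2\\
&=\kappa_2\big(n+\tfrac54\big)^2+\frac{\log24}2\Big(m+\tfrac12-\tau\big(n+\tfrac54\big)\Big)^2-\frac{\log3}8.
\end{split}
\end{equation}
Let $a=\tau n+O(1)$ be an integer that minimizes $K_m$, and let $w=n-a$. By Proposition \ref{K} we have $K\leq K_a\leq K+O(n)$.

Let $\Omega$ be the set of complementary $(p,q,r)$ with $p,q\leq a$ and $r\leq2w$. Putting $x=p$ and $y=a-q$, so that $r=w+y-x$, identifies $\Omega$ with the set of integer pairs $0\leq x,y\leq a$ with $|x-y|\leq w$. Couplings of discrete uniform distributions with constant sum are constructed in \cite{PRL}. We need one whose masses are all comparable.

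\begin{lemma}\label{coupling}
There is a probability measure on $\Omega$ under which $p,q$ are uniform on $\{0,\dots,a\}$, $r$ is uniform on $\{0,\dots,2w\}$, and every triple has mass $\asymp n^{-2}$.
\end{lemma}
\begin{proof}
Put $\rho(s)=0$ for $s>w$, and define $\rho(w),\dots,\rho(0)$ in turn by
$$(a+1-s)\rho(s)+2\sum_{j\geq0}\rho(s+1+2j)=1.$$
Since $(w+1)/(a+1-w)<\frac12$, induction gives $\frac1{2(a+1)}\leq\rho(s)\leq\frac1{a+1-w}$ for $s\le w$. Give $(x,y)$ the weight
$$\rho(|x-y|)+\rho(x+y+1)+\rho(2a+1-x-y),$$
which vanishes when $|x-y|>w$. Every row and every column has total weight $\sum_{|s|\leq w}\rho(|s|)$. Every diagonal $y-x=s$ with $|s|\leq w$ has total weight $1$. Now divide by $2w+1$.
\end{proof}

A \emph{template} is a real triple $(\lambda,u,v)$ with $2u+v=(1+\lambda)n+1$. Its functions $\tilde f(p)=u-\lambda p$ and $\tilde g(r)=v-\lambda r$ satisfy $\tilde f(p)+\tilde f(q)+\tilde g(r)=n+1$ on complementary triples. Given functions $f,g$, write
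$$\sigma=f(p)+f(q)+g(r)-n-1.$$

\begin{lemma}\label{affine}
If $\sum_\Omega|\sigma|\leq\epsilon n^2$, then some template satisfies
$$\sum_{p\leq a}|f(p)-\tilde f(p)|+\sum_{r\leq2w}|g(r)-\tilde g(r)|=O(\epsilon n).$$
\end{lemma}
\begin{proof}
Write $\sigma(x,y)=U(x)+U'(y)+W(y-x)$, where $U(x)=f(x)$, $U'(y)=f(a-y)$ and $W(s)=g(w+s)-n-1$. Let $\ell=\lfloor w/4\rfloor$ and $J=\{\ell,\dots,a-\ell\}$. Let $\xi,\xi'$ be independent and uniform on $\{-\ell,\dots,\ell\}$. Put
$$\bar U(x)=\EE U(x+\xi),\quad\bar U'(y)=\EE U'(y+\xi),\quad\phi(s)=\EE W(s+\xi'-\xi).$$
For all $x,y\in J$ with $|x-y|\leq2\ell$, averaging $\sigma(x+\xi,y+\xi')$ gives
\begin{equation}\label{smooth}
\bar U(x)+\bar U'(y)+\phi(y-x)=O(\epsilon).
\end{equation}
Comparing with the same relation at $(y,y)$ gives $\bar U(y)-\bar U(x)=\phi(y-x)-\phi(0)+O(\epsilon)$. Any two points of $J$ are joined by $O(1)$ such steps. So on all of $J$, the difference $\bar U(y)-\bar U(x)$ depends only on $y-x$, up to $O(\epsilon)$.

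Subtracting $b-\lambda x$, $b'+\lambda y$ and $-b-b'-\lambda s$ from $U(x)$, $U'(y)$ and $W(s)$ leaves $\sigma$ unchanged. Choose $b,b',\lambda$ so that afterwards $\phi(0)=0$ and $\bar U$ vanishes at both ends of $J$. Let $x$ maximize $|\bar U|$ on $J$, and let $x'$ be the nearer end. Then $2\bar U(x)=\bar U(2x-x')+O(\epsilon)$. Hence $\bar U=O(\epsilon)$ on $J$, and \eqref{smooth} gives $\bar U'=O(\epsilon)$ on $J$.

Let $x_0=\lfloor a/2\rfloor$. For $|s|\leq w$ we have $x_0+s\in J$, so
$$W(s)=\EE\sigma(x_0+\xi,x_0+s+\xi)+O(\epsilon).$$
Thus $\sum|W|=O(\epsilon n)$. For $0\leq x\leq a$ choose $y\in J$ with $|x-y|\leq\ell$. Then
$$U(x)=\EE\sigma(x,y+\xi)-\EE W(y+\xi-x)+O(\epsilon),$$
and so $\sum|U|=O(\epsilon n)$. Therefore $f$ and $g$ are within $\ell^1$ distance $O(\epsilon n)$ of functions $u-\lambda p$ and $v-\lambda r$. Averaging $\sigma$ by Lemma \ref{coupling} gives $2u+v=(1+\lambda)n+1+O(\epsilon)$. It remains to adjust $v$ by $O(\epsilon)$.
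\end{proof}

\begin{lemma}\label{stability}
Fix $\delta>0$ and let $n$ be large in terms of $\delta$. Suppose that $(A,D)$ has cost at most $K_a+\delta n$ and at most $\delta n^2$ solutions. Then there is a template with $\lambda=1+o(1)$ and $u=\tau n+o(n)$ such that
$$H(A,D)+\sum_{p=0}^n|f_A(p)-\tilde f(p)^+|+\sum_{r=0}^n|f_D(r)-\tilde g(r)^+|=O(\delta n).$$
\end{lemma}
\begin{proof}
Take $f=f_A$ and $g=f_D$. By \eqref{fibre}, the sum of $\sigma^-$ over all complementary triples is at most $\delta n^2$. Put
$$\mu=\frac1{a+1}\sum_{p\leq a}f(p)-\frac a2,\qquad T=\alpha\sum_{p>a}f(p)+\beta\sum_{r>2w}g(r).$$
With the expectation taken as in Lemma \ref{coupling}, we have the identity
$$\cost(A,D)-K_a=\beta(2w+1)\EE\sigma+\big(\alpha(a+1)-2\beta(2w+1)\big)\mu+T.$$
The coefficient of $\mu$ is $O(1)$ because $a=\tau n+O(1)$. Let $\epsilon=\delta+|\mu|/n\leq\delta+2$. It follows that $\sum_\Omega|\sigma|=O(\epsilon n^2)$ and $T=O(\epsilon n)$. Take the template given by Lemma \ref{affine}.

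On every complementary triple,
$$\sigma=(f-\tilde f)(p)+(f-\tilde f)(q)+(g-\tilde g)(r).$$
For $a<p\leq a+w/2$, average this over $0\leq r\leq w/2$. For $2w<r\leq3w$, average it over $0\leq p\leq w$. In both cases $0\leq q\leq a$, and we obtain
\begin{equation}\label{beyond}
\sum_{a<p\leq a+w/2}\tilde f(p)^++\sum_{2w<r\leq3w}\tilde g(r)^+=O(\epsilon n).
\end{equation}
Since $f,g\geq0$, we also have $\sum_{p\leq a}\tilde f(p)^-+\sum_{r\leq2w}\tilde g(r)^-=O(\epsilon n)$.

The slope $\lambda$ is $O_\delta(1)$, because $0\leq f\leq n+1$. So the last two estimates force $\tilde f(a)$ and $\tilde g(2w)$ to be $O_\delta(\sqrt n)$. Now $2\tilde f(a)+\tilde g(2w)=(1-\lambda)n+1$. Hence $\lambda=1+o(1)$, $u=a+o(n)$ and $v=2w+o(n)$. This gives $\mu=o(n)$, so $\epsilon\leq2\delta$. It also shows that $\tilde f$ and $\tilde g$ are negative beyond the ranges in \eqref{beyond}. The bounds for the two sums in the statement follow.

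Finally, averaging \eqref{fibre} by Lemma \ref{coupling} shows that $\sum_{p\leq a}h_A(p)$ and $\sum_{r\leq2w}h_D(r)$ are $O(\delta n)$. There are only $O(T)$ other holes.
\end{proof}

Given a template, let $\Lambda(x)=x^{(1)}+\lambda x^{(2)}$, and let $P=\{\Lambda\geq u\}$ and $P'=\{\Lambda\geq v\}$ inside $B$. The pair $(P,P')$ is free, as $\Lambda(F)=2u+v-1$. A \emph{defect} of $S$ of \emph{depth} $j>0$ is a vertex $x\in X$ with $\Lambda(x)=u-j$, or a vertex $x\in Z$ with $\Lambda(x)=v-j$.

\begin{lemma}\label{defect}
Let $\lambda=1+o(1)$ and $u=\tau n+o(n)$. A defect of depth $j$ of a semigroup $S$ determines at least $\lfloor j-1\rfloor n/20$ disjoint clauses in $P\sqcup P'$, none of which lies in $I(S)$. If $\lambda=1$ and $u$ is an integer, it determines at least $n/20$ such clauses.
\end{lemma}
\begin{proof}
Let $x$ be the defect. Consider the lattice points $y$ with $0\leq y\leq F-x$ and $u\leq\Lambda(y)\leq u+j-1$. Each lies in $P$. The point $F-x-y$ lies in $P'$ for a defect in $X$, and in $P$ for a defect in $Z$. These two vertices form a clause, which does not lie in $I(S)$ because $(X,Z)$ is free. Distinct clauses of this form are disjoint, and each comes from at most two points $y$.

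Both sides of the real rectangle $[0,F-x]$ exceed $0.12n$. For $u\leq t\leq u+j-1$, both $t$ and $\Lambda(F-x)-t$ exceed $0.25n$. So the line $\Lambda=t$ contains at least $n/10$ points of the rectangle with integer second coordinate. Rounding the first coordinate up gives lattice points of the rectangle with $t\leq\Lambda<t+1$. Now take $t=u+i$ for the integers $0\le i<\lfloor j-1\rfloor$. In the integral case $j\geq1$, and we take $t=u$, where no rounding is needed.
\end{proof}

The last ingredient is a simple case of the container theorem \cite{BMS,ST}. We include a proof.

\begin{lemma}\label{containers}
Let $L$ be large. Consider a $3$-uniform hypergraph on at most $L$ vertices in which any two vertices lie in at most one edge. There is a family of at most $\exp(L^{0.7})$ vertex sets, each containing at most $L^{1.9}$ edges, such that every independent set $I$ lies in one of them.
\end{lemma}
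\begin{proof}
We query vertices for membership in $I$, deleting those with a negative answer. We stop as soon as at most $L^{1.9}$ edges remain. The queries are made in rounds.

In the first part of a round, query distinct vertices of current degree at least $L^{0.9}$ until there have been $s=\lceil\sqrt L\rceil$ positive answers. Such a vertex is always available, since the degrees add up to more than $3L^{1.9}$ and the vertices already accepted contribute at most $sL$. At each positive answer, note the pairs that complete the vertex to a current edge. These pairs form a graph with at least $L^{1.4}$ edges and maximum degree at most $s$, in which $I$ is independent.

In the second part, as long as some remaining vertex has at least $L^{0.4}$ remaining neighbours in this graph, query it, and delete those neighbours if the answer is yes.

At most $L^{1.4}/2$ edges of the graph survive, so a complete round deletes at least $L^{0.9}/4$ vertices. Hence there are $O(L^{0.1})$ rounds, $O(L^{0.6})$ positive answers and at most $L$ negative answers. With choices made in a fixed order, the answers determine the final set. There are $\exp(O(L^{0.6}\log L))$ sequences of answers.
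\end{proof}

\begin{theorem}\label{plane}
As $n\to\infty$,
$$N(n,n)\sim 3^{\lfloor (n+1)^2/2\rfloor}\sum_{2n/3<m\leq n}\Big(\frac23\Big)^{\binom{m+1}2}\Big(\frac12\Big)^{\binom{2n+2-2m}2}\asymp c_2^{(n+1)^2}e^{-\kappa_2n/2}.$$
\end{theorem}
\begin{proof}
Let $\mathcal S_m$ be the set of semigroups covered by $(A_m,D_m)$. We have $A_m\subseteq D_m$, and every orbit meets $A_m$. The origin contributes $\log3$ to the cost, while $F$ and (for even $n$) $F/2$ lie in $A_m$. So Lemma \ref{states} gives $|\mathcal S_m|=3^{\lfloor\|F\|/2\rfloor}e^{-K_m}$.

A member of $\mathcal S_m$ that lies in some $\mathcal S_{m'}$ with $m'>m$ omits all $m+1$ points with $\Sigma=m$. Such members make up a proportion of at most $(2/3)^{m+1}$ of $\mathcal S_m$. Hence $|\bigcup\mathcal S_m|\sim\sum|\mathcal S_m|$. This is the sum in the statement, and its order of magnitude follows from \eqref{Km}.

Call a family \emph{negligible} if its size is $o(Q)$, where $Q=3^{\|F\|/2}e^{-K_a}$. We must show that the semigroups outside $\bigcup\mathcal S_m$ form a negligible family.

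\emph{Removing deep defects.} By Proposition \ref{tail} ii), we may assume that $E(S)\leq C_1n$ for an absolute constant $C_1$. Apply Lemma \ref{stability} with $\delta=C_1$ to $(A^*,D^*)$. By Proposition \ref{tail} i), $S$ has $O(n)$ defects with respect to the resulting template. This remains true if we round $u$ and $\lambda n$ to integers and adjust $v$. So we need only $O(n^2)$ templates.

For each template there are $e^{O(n\log n)}$ choices for the set of defects. That set determines the covering pair $(P\cup X,P'\cup Z)$, whose cost is at least $K-O(n)\geq K_a-O(n)$. By Lemmas \ref{clauses} and \ref{defect}, the semigroups with a defect of depth at least $\log^2n$ form a negligible family.

\emph{Containers.} Each remaining semigroup is covered by the pair
$$\big(\{\Lambda>u-\log^2n\},\{\Lambda>v-\log^2n\}\big)$$
for one of our templates. In a solution of this pair, each of the three values of $\Lambda$ is within $3\log^2n$ of its lower bound. So the solutions involve at most $L=n^{1.01}$ vertices. At most $L$ solutions have $x=y$. The others form a hypergraph as in Lemma \ref{containers}, none of whose edges lies in $I(S)$.

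Apply that lemma, restore the vertices that are in no solution, and replace $A$ by $A\cap D$. We obtain $e^{o(n)}$ pairs $A\subseteq D$, each with $o(n^2)$ solutions, that together cover the remaining semigroups. Fix a small absolute $\delta>0$. By Lemma \ref{clauses}, the pairs of cost above $K_a+\delta n$ cover a negligible family.

\emph{Removing all defects.} Apply Lemma \ref{stability} to any of the other pairs $(A,D)$, and let $(\lambda,u,v)$ now denote the template that it gives. Since $f_A$ takes integer values, the numbers $u-(\lambda-1)p$ with $0\leq p\leq n/2$ have average distance $O(\delta)$ from the integers. They form an arithmetic progression with step $o(1)$. If it spans an interval of length $b$, that average is at least a constant multiple of $\min(b,1)$. As $\delta$ is small, we get $(\lambda-1)n=O(\delta)$ and $u=m+O(\delta)$ for an integer $m$. Then $v=2n+1-2m+O(\delta)$. By Lemma \ref{stability}, $(A,D)$ differs from $(A_m,D_m)$ in $O(\delta n)$ points.

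A semigroup that is covered by $(A,D)$ and is not in $\mathcal S_m$ has a defect with respect to the template $(1,m,2n+1-2m)$. There are $O(n^2)$ choices for one such defect. Apply Lemmas \ref{clauses} and \ref{defect} to $(A\cup A_m,D\cup D_m)$, whose cost is at least $K_a-O(\delta n)$. Summing over all the pairs, the number of these semigroups is at most
$$Q\exp\big(o(n)+O(\delta n)-\gamma n/20\big).$$
This is $o(Q)$ when $\delta$ is small enough.
\end{proof}

\section{Further Questions}

For $d\geq2$ we have an asymptotic formula for $N(F)$ only when $F=(n,n)$. We expect the structure found in that case to persist for all cubes.

\begin{conjecture}
Fix $d\geq3$ and let $F=(n,\dots,n)$. For a proportion $1-o(1)$ of the Frobenius GNSs $S$ with Frobenius gap $F$, there is an integer $m$ such that $\Sigma\geq m$ on $S\setminus\{0\}$ and $\Sigma<2m$ on all gaps other than $F$.
\end{conjecture}

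One obstacle is that for $d\geq3$ a defect can lie on a face $x^{(i)}=n$. It then yields too few clauses for the argument based on Lemma \ref{defect}.

When some coordinates of $F$ stay bounded, Theorem \ref{allF} expresses the growth rate through $K(F)$, for which we have no closed form. Is $K(F)$ always attained, up to $o(\|F\|)$, by two parallel half-spaces?

\begin{thebibliography}{99}

\bibitem{Backelin}
J. Backelin. (1990). On the number of semigroups of natural numbers. \emph{Math. Scand.} 66, 197--215.

\bibitem{BMS}
J. Balogh, R. Morris, W. Samotij. (2015). Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28, 669--709.

\bibitem{CFPU}
C. Cisto, G. Failla, C. Peterson, R. Utano. (2019). Irreducible generalized numerical semigroups and uniqueness of the Frobenius element. \emph{Semigroup Forum} 99, 481--495.

\bibitem{Ehrhard}
A. Ehrhard. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.

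\bibitem{FPU}
G. Failla, C. Peterson, R. Utano. (2016). Algorithms and basic asymptotics for generalized numerical semigroups in $\mathbb N^d$. \emph{Semigroup Forum} 92, 460--473.

\bibitem{Ghosal}
A. Ghosal. (2025). On the number of sum-free subsets of the square grid. arXiv:2510.15621.

\bibitem{Hoeffding}
W. Hoeffding. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem{KL}
P. Keevash, J. Lim. (2026). On the largest sum-free subset of the lattice cube. arXiv:2605.00816.

\bibitem{KW}
D. J. Kleitman, K. J. Winston. (1982). On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 167--172.

\bibitem{LS}
S. Lepsveridze, Y. Sun. (2023). Size of the largest sum-free subset of $[n]^3$ and $[n]^4$. arXiv:2311.18289.

\bibitem{Li}
S. Li. (2025). On the number of generalized numerical semigroups. \emph{Electron. J. Combin.} 32(3), P3.25.

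\bibitem{PRL}
V. Perchet, P. Rigollet, T. Le Gouic. (2024). An algorithmic solution to the Blotto game using multimarginal couplings. \emph{Oper. Res.} 72.

\bibitem{ST}
D. Saxton, A. Thomason. (2015). Hypergraph containers. \emph{Invent. Math.} 201, 925--992.

\bibitem{SL}
D. Singhal, Y. Lin. (2022). Frobenius allowable gaps of generalized numerical semigroups. \emph{Electron. J. Combin.} 29(4), P4.12. Section numbers and constants refer to arXiv:2103.15983.

\bibitem{WW}
B. Wang, R. Wang. (2016). Joint mixability. \emph{Math. Oper. Res.} 41, 808--826.

\end{thebibliography}
\end{document}
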